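\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{indentfirst}
\usepackage{enumerate}
\usepackage[round]{natbib}

\def\d{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\id}{\mathrm{I}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Extreme Negative Dependence by Conditioning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang and Wang proved that every distribution $F$ with a finite mean is the common marginal of a sequence whose centered partial sums are all dominated by one random variable. That variable has an explicit law, the residual distribution of $F$. We give a short, self-contained proof of this theorem, with the same dominating law and no additional assumption. The proof consists of one conditional expectation and one telescoping sum. It uses no derivative, density or change of variables.

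\textbf{Key-words}: negative dependence; sums of random variables; residual distribution; two-point mixtures; systematic sampling.
\end{abstract}

\section{Introduction}

Let $F$ be a distribution on $\R$ with finite mean $\mu$, and write $S_n=X_1+\cdots+X_n$, where every $X_i$ has law $F$ and the dependence may be chosen freely. How small can the deviations $S_n-n\mu$ be made for all $n$ at once? \citet[Theorem 2.1]{WW15} showed that one can achieve $\sup_n|S_n-n\mu|\le Z$ for a finite random variable $Z$ whose law is given explicitly in terms of $F$. From this they deduced the existence of \emph{extremely negatively dependent} (END) sequences and asymptotic bounds for risk aggregation.

Their sequence picks a random pair of values, one on each side of $\mu$, and then switches between the two, taking the larger with a frequency $p$ that depends on the pair. This frequency must meet two requirements:
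\begin{itemize}
\item[\textbf{(a)}] after averaging over the pair, each $X_i$ has law $F$;
\item[\textbf{(b)}] the two values, weighted by their frequencies, average to $\mu$.
\end{itemize}
Wang and Wang solve \textbf{(b)} for $p$. Property \textbf{(a)} then becomes their key lemma, which they prove by differentiating two inverse functions and changing variables in a Stieltjes integral.

In this paper we argue in the opposite direction. We start from a random variable $X\sim F$, attach the pair to it, and let $p$ be the conditional probability that $X$ is the larger member. Then \textbf{(a)} holds by the definition of $p$. Property \textbf{(b)} reduces to the fact that the centered integrated quantile function has equal values at the two ends of each of its sublevel intervals. No formula for $p$ is needed.

The theorem and the resulting sequence are due to Wang and Wang, and our contribution is the shorter proof. Its ingredients also have earlier sources. The same decomposition of $F$ into two-point laws, including its conditional form, was established by \citet{P09}; see also \citet{R14}. The rounding that produces the sequence is the systematic sampling scheme of \citet{M49}, and its increments are the rotation sequences studied by \citet{MH40}. Two related results give different bounds: \citet{EWW15} control the centered sum for bounded, possibly unequal marginals by the largest length of their supports, and \citet{W26} uses rotations to represent any centered law as the law of a difference of two identically distributed variables. Our proof relies on none of these results.

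Section 2 contains the proof, two examples and a comparison with the earlier arguments. Section 3 concludes. We work on an atomless probability space $(\Omega,\mathcal A,\p)$, so that two independent uniform random variables are available.

\section{Construction of an Extremely Negatively Dependent Sequence}

Write $F^{-1}(t)=\inf\{x:F(x)\ge t\}$ for $t\in(0,1)$. If $F$ is a point mass, its residual distribution is the point mass at $0$ and there is nothing to prove, so we exclude this case.

\subsection{Main result}

We first recall the notation of \citet{WW15} that is needed to state the theorem. Put $\nu=F(\mu-)$, $\nu^+=F(\mu)$ and
$$H(s)=\int_0^s (F^{-1}(t)-\mu)\,\d t,\qquad s\in[0,1].$$
The integrand is negative on $(0,\nu)$, zero on $(\nu,\nu^+]$ and positive on $(\nu^+,1)$. Thus the continuous function $H$ decreases strictly from $H(0)=0$ to a value $c<0$, stays at $c$ on $[\nu,\nu^+]$, and increases strictly to $H(1)=0$.

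For $y\in(c,0]$, let $A(y)<B(y)$ be the two solutions of $H(s)=y$, and set $A(c)=B(c)=\nu^+$. Let $K$ be the distribution function on $[c,0]$ with $K(c)=\nu^+-\nu$ and $K(y)=B(y)-A(y)$ for $y\in(c,0]$. In other words,
\begin{equation}\label{eq:K}
K(y)\text{ is the length of the interval }\{s\in[0,1]:H(s)\le y\}.
\end{equation}

\begin{definition}[\citealp{WW15}]
For $Y\sim K$, the law $\tilde F$ of $F^{-1}(B(Y))-F^{-1}(A(Y))$ is called the \emph{residual distribution} of $F$.
\end{definition}

\begin{theorem}[\citealp{WW15}]\label{thm:main}
For every distribution $F$ with finite mean $\mu$, one can find random variables $X_1,X_2,\ldots$, each with law $F$, and a random variable $Z\sim\tilde F$ such that
$$|S_n-n\mu|\le Z\qquad\text{for all }n\in\N.$$
\end{theorem}

\begin{proof}
Let $T$ and $U$ be independent and uniform on $(0,1)$, and put
$$X=F^{-1}(T),\qquad Y=H(T),\qquad W=F^{-1}(A(Y)),\qquad Z=F^{-1}(B(Y))-W.$$
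Then $X\sim F$. By \eqref{eq:K} we have $Y\sim K$, so $Z\sim\tilde F$. Moreover, $X\in\{W,W+Z\}$ a.s., because $T\in\{A(Y),B(Y)\}$ when $T\notin[\nu,\nu^+]$, and $X=\mu=W$ when $T\in(\nu,\nu^+]$. Let $p=\p(X=W+Z\mid Y)\in[0,1]$.

For $y\in[c,0]$, the set $\{H\le y\}$ is an interval $[r,s]$ with $H(r)=H(s)=y$. Therefore
\begin{equation}\label{eq:level}
\E\big[(X-\mu)\id_{\{Y\le y\}}\big]=\int_r^s(F^{-1}(t)-\mu)\,\d t=H(s)-H(r)=0.
\end{equation}
The events $\{Y\le y\}$ form a $\pi$-system that contains $\Omega$ and generates $\sigma(Y)$, so
\begin{equation}\label{eq:mean}
\mu=\E[X\mid Y]=W+pZ\qquad\text{a.s.}
\end{equation}

Now let $N_n=\lfloor U+np\rfloor$ for $n\ge0$, so that $N_0=0$, and define
$$X_n=W+Z(N_n-N_{n-1}),\qquad n\in\N.$$
Given $Y$, the quantities $W$, $Z$ and $p$ are constants and $U$ is uniform. The increment $N_n-N_{n-1}$ is $0$ or $1$, and its conditional mean is $p$ because $\E\lfloor U+x\rfloor=x$ for every $x\in\R$. Hence $X_n$ and $X$ have the same conditional law given $Y$, and so $X_n\sim F$. Finally, the sum telescopes, and \eqref{eq:mean} gives
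\[
|S_n-n\mu|=|nW+ZN_n-n(W+pZ)|=Z\,|N_n-np|\le Z.\qedhere
\]
\end{proof}

\begin{remark}
The variables $W$ and $Z\ge0$ are finite, since $0<T<1$ implies $A(Y),B(Y)\in(0,1)$. They need not be integrable: the second equality in \eqref{eq:mean} only evaluates the mean of the two-point conditional law of the integrable variable $X$. If every $X_n$ is redefined as $\mu$ on the null set where \eqref{eq:mean} fails, the bound holds at every point of $\Omega$.
\end{remark}

\begin{remark}
On $\{Z>0\}$, equation \eqref{eq:mean} gives $p=(\mu-W)/Z$, which is the weight $u(Y)$ prescribed by \citet{WW15}. Also, $N_n-N_{n-1}=1$ exactly when the fractional part of $U+np$ is less than $p$. The sequence above is therefore their sequence, and their further results about it, such as the variance bounds, apply unchanged.
\end{remark}

A sequence with common law $F$ is called END if $(S_n-n\mu)/k_n\to0$ a.s.\ whenever $k_n\to\infty$. As in \citet{WW15}, the theorem has two immediate consequences.

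\begin{corollary}
The sequence constructed above is END. If $F$ is concentrated on a bounded interval $[a,b]$, the sequence satisfies $|S_n-n\mu|\le b-a$ for all $n\in\N$.
\end{corollary}

\begin{proof}
The variable $Z$ is finite. In the bounded case it is a difference of two points of $[a,b]$.
\end{proof}

\subsection{Examples}

The first example follows the proof for a law with gaps in its support and an atom at its mean. The second will be used in Section \ref{sec:compare}.

\begin{example}
Let $F$ give masses $\frac38,\frac14,\frac14,\frac18$ to the points $-2,0,1,4$, so that $\mu=0$. The graph of $H$ is the broken line through $(0,0)$, $(\frac38,-\frac34)$, $(\frac58,-\frac34)$, $(\frac78,-\frac12)$ and $(1,0)$. Up to null sets there are three cases.
\begin{enumerate}[(i)]
\item If $T\in(\frac38,\frac58)$, then $W=Z=0$ and the sequence is identically zero.
\item If $T\in(\frac14,\frac38)\cup(\frac58,\frac78)$, then $(W,Z,p)=(-2,3,\frac23)$ and the sequence cycles through $1,1,-2$.
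\item If $T\in(0,\frac14)\cup(\frac78,1)$, then $(W,Z,p)=(-2,6,\frac13)$ and the sequence cycles through $4,-2,-2$.
\end{enumerate}
In the last two cases $U$ selects the starting point of the cycle. The residual distribution gives masses $\frac14,\frac38,\frac38$ to the points $0,3,6$.
\end{example}

\begin{example}\label{ex:sym}
Let $F$ be uniform on $\{-5,-1,1,5\}$. Then $p=\frac12$, and the sequence alternates within $\{-1,1\}$ or within $\{-5,5\}$, each with probability $\frac12$. Thus $\tilde F$ is uniform on $\{2,10\}$, and any sequence satisfying the conclusion of Theorem \ref{thm:main} must have $\p(\sup_n|S_n|\le2)\ge\frac12$.
\end{example}

\subsection{Extreme negative dependence and two-point mixtures}\label{sec:compare}

We compare the proof with the three closest arguments known to us. Each of them writes $F$ as a mixture of two-point laws with mean $\mu$.

\begin{enumerate}[(i)]
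\item \citet{WW15} draw $Y$ from $K$, prescribe the weight $u(Y)$, and must then recover $F$. They differentiate $A$ and $B$, express $\d K$ by a density, and evaluate the lower tail by a substitution. The upper tail is treated in the same way, and the two are joined across a possible atom at $\mu$. With the choice $Y=H(T)$, this whole lemma is replaced by the single line \eqref{eq:level}. Their counting argument and two-case evaluation of $S_n$ also disappear once the count $N_n$ is defined first.

\item \citet[Theorem 2.2]{P09} proves that a centered random variable, given the pair formed by itself and its partner, has the centered law on that pair. This result could be quoted in place of \eqref{eq:mean}, and \eqref{eq:level} is a quantile version of the balance of truncated means in his Proposition 3.3. He works with the values of $X$, handling atoms by an extra randomization and gaps by generalized inverses, which calls for several preparatory propositions. On the quantile scale, \eqref{eq:level} follows directly from the definition of $H$, and the same interval identifies the law of $Y$.

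There are also short derivations of the mixture as an integral formula with explicit weights; see \citet[Proposition 3.18]{P09} and the substitution argument in \citet[Section 2.1]{R14}. To obtain Theorem \ref{thm:main} in that way, one must prove the formula, account for an atom at $\mu$, identify the mixing measure with $K$, and then carry out the rounding.

\item For $\mu=0$, \citet{W26} weights the pair $\{-y,x\}$, where $x,y>0$, by $(x+y)/\E[\max\{X,0\}]$ times the product of the restrictions of $F$ to the two half-lines. He then rotates by $x$ on a circle of length $x+y$. This mixture is easy to verify, and iterating the rotation gives an END sequence, but it does not give Theorem \ref{thm:main}. In Example \ref{ex:sym} it assigns probability $\frac1{12}$ to the pair $\{-1,1\}$. Every other pair eventually produces a step of size $5$, which forces $\sup_n|S_n|>2$. Hence $\p(\sup_n|S_n|\le2)=\frac1{12}$ for that sequence, whereas the theorem requires at least $\frac12$.
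\end{enumerate}

\section{Conclusion}

We have proved the theorem of Wang and Wang for every distribution with a finite mean, with the residual distribution as the dominating law. Conditionally on $H(T)$, the variable $F^{-1}(T)$ takes at most two values and still has mean $\mu$. Systematic rounding reproduces this conditional law at every step, and it keeps each centered partial sum within the distance between the two values.

\begin{thebibliography}{9}

\bibitem[Embrechts et al.(2015)]{EWW15}
Embrechts, P., Wang, B. and Wang, R. (2015). Aggregation-robustness and model uncertainty of regulatory risk measures. \emph{Finance and Stochastics} \textbf{19}, 763--790.

\bibitem[Madow(1949)]{M49}
Madow, W. G. (1949). On the theory of systematic sampling, II. \emph{Annals of Mathematical Statistics} \textbf{20}, 333--354.

\bibitem[Morse and Hedlund(1940)]{MH40}
Morse, M. and Hedlund, G. A. (1940). Symbolic dynamics II. Sturmian trajectories. \emph{American Journal of Mathematics} \textbf{62}, 1--42.

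\bibitem[Pinelis(2009)]{P09}
Pinelis, I. (2009). Optimal two-value zero-mean disintegration of zero-mean random variables. \emph{Electronic Journal of Probability} \textbf{14}, 663--727. Results are numbered as in arXiv:0803.2068.

\bibitem[Ruzankin(2014)]{R14}
Ruzankin, P. S. (2014). On Cox--Kemperman moment inequalities for independent centered random variables. arXiv:1401.1007.

\bibitem[Wang and Wang(2015)]{WW15}
Wang, B. and Wang, R. (2015). Extreme negative dependence and risk aggregation. \emph{Journal of Multivariate Analysis} \textbf{136}, 12--25. Results are numbered as in arXiv:1407.6848.

\bibitem[Whitmeyer(2026)]{W26}
Whitmeyer, M. (2026). By law, every zero-mean risk is the difference of two equally distributed risks. arXiv:2607.05460.

\end{thebibliography}

\end{document}
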